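# On the unramified Eisenstein spectrum beyond $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Okounkov decomposed the part of $L^2$ spanned by the unramified Borel Eisenstein series of a split group. We extend their theorem to functions with an arbitrary convex rate of decay, in particular to the $L^p$ scale. The pieces of the spectrum thicken into complex tubes, and the spectral transform is an isomorphism onto the holomorphic functions on these tubes that satisfy explicit local conditions. We also determine the spectrum of the Hecke algebra in $L^p$ for every $1\le p\le\infty$. The results hold for all number fields, and for function fields outside a degenerate supersingular case.

## 1. Introduction

### 1.1 A first look

**1.1.1** For a split reductive group over a global field, the unramified Eisenstein series induced from the trivial character of the torus span a Hilbert space $\mathcal H$. Kazhdan and Okounkov [KO] proved that the spectrum of the Hecke algebra in $\mathcal H$ is a disjoint union of real varieties $\mathbf S_e$, one for each nilpotent class of the dual group. We ask what becomes of this decomposition when the $L^2$ norm is replaced by a weighted norm or an $L^p$ norm.

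**1.1.2** Take $SL(2)$ over $\mathbb Q$. Let $E(s)$ be the Eisenstein series built from $y^{(1+s)/2}$, and let $\xi$ be the completed zeta function. The series $E^*(s)=(1-s^2)\xi(1+s)E(s)$ is entire and even. The transform $\hat u(s)=\int u\,E^*(s)$ of $u\in\mathcal H$ lives on the imaginary axis and at $s=\pm1$.

Suppose that $y^{t'/2}\Delta^nu\in L^2$ for all $n$ and all $t'<t$. For $t=1-2/p$ this says that $\Delta^n u\in L^r$ for all $r<p$. Then $\hat u$ is holomorphic in the strip $|\Re s|<t$. If $t\le 1$, the number $\hat u(1)$ is an independent piece of data. If $t>1$, it is a value of the function on the strip.

**1.1.3** In higher rank each $\mathbf S_e$ thickens inside its own complexification. The resulting tubes have different dimensions and overlap only partly. The zeros of $\xi$, which add nothing to the $L^2$ spectrum, now constrain the transforms. Our main theorem lists all the constraints.

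### 1.2 The setup and the results

**1.2.1** Let ${}^LG$ be a split reductive group over a global field $F$, and put $X={}^LG(F)\backslash{}^LG(\mathbb A)/K$. As in [KO], $G$ is the complex dual group. It has Lie algebra $\mathfrak g$, maximal torus $A$, roots $\alpha$ and Weyl group $W$. We write $\mathfrak b^-$ for the negative Borel subalgebra and $\rho\in\mathfrak a_{\mathbb R}$ for the half-sum of the positive coroots. An invariant inner product identifies $\mathfrak a_{\mathbb R}$ with its dual.

For a number field put $\mathbb C_F=\mathbb C$ and $[s]=s$. For a function field with $q$ constants put $\mathbb C_F=\mathbb C/\frac{2\pi i}{\ln q}\mathbb Z$ and $[s]=1-q^{-s}$. The spectral parameter $\lambda$ lies in $\underline A=X_*(A)\otimes\mathbb C_F$, which is $\mathfrak a$ or $A$. A *polynomial* means a regular function on $\underline A$.

Let $\xi(s)=\xi(1-s)$ be the completed zeta function of $F$. The function $\Xi(s)=[s][1-s]\xi(s)$ is entire, and its zeros lie in $0<\Re s<1$. Set

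$$\kappa(\lambda)=\prod_{\alpha>0}\frac{[1-\alpha(\lambda)]}{[-\alpha(\lambda)]}\,\Xi(-\alpha(\lambda)),\qquad \gamma(\lambda)=\exp\Big(-\tfrac{\pi}{4}[F:\mathbb Q]\sum_{\alpha>0}|\Im\alpha(\lambda)|\Big).$$

For a function field, $\gamma$, the powers of $1+|\lambda|$, and the Laplacian $\Delta$ of $X$ are read as $1$ throughout.

**1.2.2** Let $a(g)\in\mathfrak a_{\mathbb R}$ be the logarithmic Iwasawa height. For $x\in X$, the height $a(x)$ is that of a representative in a fixed Siegel set. Let $E(\lambda)$ be the Eisenstein series built from $e^{\langle\lambda+\rho,a\rangle}$. Then $E^*=\kappa E$ has constant term $\sum_w\kappa(w\lambda)e^{\langle w\lambda+\rho,a\rangle}$, so it is entire and $W$-invariant [MW, IV.1]. Put

$$\hat u(\lambda)=\int_Xu\,E^*(\lambda).$$

Let $PW$ be the space of Laplace transforms $f(\lambda)=\int\check f(a)e^{\langle\lambda,a\rangle}da$ of smooth compactly supported functions. For a function field these are the polynomials. Let $\theta_f$ be the pseudo-Eisenstein series built from $e^{\langle\rho,a\rangle}\check f(a)$. With suitable measures, unfolding gives

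$$\hat\theta_f=\mathcal Pf,\qquad \mathcal Pf(\lambda)=\sum_{w\in W}(f\kappa)(w\lambda).$$

The space $\mathcal H$ is the closure of the $\theta_f$ in $L^2(X)$. We write $\Pi$ for the orthogonal projection onto it.

**1.2.3** Let $G_\lambda$ be the centralizer of $\lambda$. Let $\mathfrak g_s=\mathfrak g_s(\lambda)$ be the sum of the weight spaces on which $\lambda$ takes the value $s\in\mathbb C_F$. Each $G_\lambda$-orbit in $\mathfrak g_1$ contains an element $e$ such that

- $e$ lies in an $\mathfrak{sl}_2$-triple $(e,h,e_-)$ with $h\in\mathfrak a$ and $e_-\in\mathfrak g_{-1}$;
- $\mathfrak z=\mathfrak a\cap\mathfrak g^e$ is a maximal toral subalgebra of $\mathfrak g_0\cap\mathfrak g^e$.

Following [HO], we call $S=\lambda+\mathfrak z\subset\underline A$ a *residual coset*. There are finitely many. For $\lambda\in S$ and $\Omega\subset\mathfrak a_{\mathbb R}$ put

$$\nu_S(\lambda)=\Re\lambda-h/2\in\mathfrak z_{\mathbb R},\qquad S(\Omega)=\{\lambda\in S:\nu_S(\lambda)\in\Omega\}.$$

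The sets $S(0)$ attached to the class of $e$ make up the preimage of $\mathbf S_e$ in $\underline A$. We assume throughout:

**(A)** *No function $\Xi(\alpha(\lambda))$ vanishes identically on a residual coset.*

This holds for every number field. For a function field it can fail only if $G$ has an exceptional factor and some Frobenius eigenvalue is $\sqrt q$ times a root of unity (Lemma 2.1). When it fails, a denominator in formula (1) below is identically zero.

**Theorem 1** ([KO, Theorems 2 and 5, Proposition 4.2]; see also [DHO]). *There are nonzero rational functions $r_S$ on $S$, nonnegative on $S(0)$, such that*

$$\|\theta_f\|_2^2=\sum_S\int_{S(0)}|\mathcal Pf|^2\,\frac{r_S\,d\lambda}{\prod_\alpha|\Xi(\alpha(\lambda))|}.\tag{1}$$

*The map $\theta_f\mapsto(\mathcal Pf|_{S(0)})_S$ extends to an isometry from $\mathcal H$ onto the $W$-invariant square integrable families.*

We have rewritten the formula of [KO] using Weyl's integration formula.

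**1.2.4** Let $\Omega\subset\mathfrak a_{\mathbb R}$ be an open, convex, $W$-invariant set containing $0$. For a compact set $Q$ put $\sigma_Q(a)=\max_{\mu\in Q}\langle\mu,a\rangle$. Let $\mathcal S_\Omega$ be the Fréchet space of functions on $X$ for which

$$\|u\|_{Q,n}=\big\|e^{\sigma_Q(a(x))}\Delta^nu\big\|_2<\infty\qquad\text{for all compact }Q\subset\Omega\text{ and all } n\ge0 .$$

The space we wish to describe is $\mathcal H_\Omega=\mathcal H\cap\mathcal S_\Omega$.

**1.2.5** List the zeros of $\Xi$, with multiplicity, in pairs $\{z_j,1-z_j\}$. This is possible because a zero fixed by $s\mapsto1-s$ has even order. For $\lambda\in\underline A$ consider the commuting variety

$$\mathcal Z_\lambda=\{(e,y)\in\mathfrak g_1\oplus Y:[e,y]=0\},\qquad Y=\bigoplus_j\mathfrak g_{-z_j}.$$

The equivariant cohomology $H^*_{G_\lambda}(\mathfrak g_1\oplus Y)$ is $\mathbb C[\mathfrak a]^{W_\lambda}$. Let $J_\lambda\subset\mathbb C[[\mathfrak a]]^{W_\lambda}$ be the completion of the ideal of classes that vanish on the complement of $\mathcal Z_\lambda$. We regard its elements as Taylor series at $\lambda$.

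Let $\mathcal F_\Omega$ be the space of $W$-invariant families $(\phi_S)$ of holomorphic functions on the tubes $S(\Omega)$ with the following two properties.

1. For every compact $Q\subset\Omega$ and every $N$, the function $(1+|\lambda|)^N\phi_S/\gamma$ is bounded on $S(Q)$.
2. For every $\lambda$ there is a single series $\Phi\in J_\lambda$ that restricts to the Taylor series of $\phi_S$ for each $S$ with $\lambda\in S(\Omega)$.

The ideal $J_\lambda$ is graded, so the second property is a set of linear conditions on finite jets. Hence $\mathcal F_\Omega$ is a Fréchet space for the seminorms in the first.

**1.2.6** Our main result is the following.

**Theorem 2.** *For every $\Omega$ as above, $u\mapsto(\hat u|_{S(\Omega)})_S$ is an isomorphism of Fréchet spaces and Hecke modules*

$$\mathcal H_\Omega\xrightarrow{\ \sim\ }\mathcal F_\Omega .$$

*The series $\theta_f$ are dense in $\mathcal H_\Omega$, and $\Pi$ maps $\mathcal S_\Omega$ continuously onto $\mathcal H_\Omega$.*

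Theorem 1 is the Hilbert space statement for $\Omega=\{0\}$, and it is an input to our proof. Over number fields nothing is assumed about the location, spacing or multiplicity of the zeros of $\xi$.

**1.2.7** Put $Q_t=t\cdot\operatorname{conv}(W\rho)$.

**Corollary 1.1.** *Let $G$ be semisimple.*

(a) *Let $2<p\le\infty$, and let $\Omega$ be the interior of $Q_{1-2/p}$. The transform identifies $\mathcal F_\Omega$ with the space of $u\in\mathcal H$ such that $\Delta^nu\in L^r$ for all $n$ and all $r<p$.*

(b) *Let $1\le p<2$, $t>2/p-1$ and $v\in L^p(X)$. There are measures $m_S$ on $S(Q_t)$ such that $\int_Xv\,\theta_f=\sum_S\int\hat\theta_f\,dm_S$ for all $f\in PW$.*

A spherical Hecke operator $k\in C_c^\infty(K\backslash{}^LG(\mathbb A)/K)$ acts by $\widehat{ku}=\hat k\hat u$. Let $\mathcal H^p$ be the closure of the $\theta_f$ in $L^p(X)$. The spectrum of the Hecke algebra in $\mathcal H^p$ is

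$$\operatorname{Spec}_p=\{\lambda:|\hat k(\lambda)|\le\|k\|_{\mathcal H^p}\text{ for all }k\}.$$

**Theorem 3.** *For every $1\le p\le\infty$,*

$$\operatorname{Spec}_p=\bigcup_SS(Q_t),\qquad t=|1-2/p| .$$

For $p=2$ this is the spectrum found in [KO].

### 1.3 Earlier work and the shape of the argument

**1.3.1** The $L^2$ theory goes back to Langlands [L, MW]; see [KO, DHO] for its history. Theorem 2 is an automorphic counterpart of the theorem of Trombi and Varadarajan on symmetric spaces [TV]. Casselman [C] described the transforms of rapidly decreasing functions for $SL(2)$. Franke [Fr] studied automorphic forms in weighted $L^2$ spaces, and our induction is modelled on his filtration. Ji and Weber [JW] studied the $L^p$ spectrum of the Laplacian.

For $GL(n)$, the constraints coming from the zeros of $\xi$ are the wheel conditions of Feigin and Odesskii; see [SV, KSV, N]. Their interpretation as a support condition on a commuting variety is due to Zhao [Z].

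**1.3.2** The main task is to prove surjectivity. We order the cosets by the dimension of the nilpotent orbit and remove the components of $\phi\in\mathcal F_\Omega$ one at a time, starting from the largest orbit.

Section 2 shows that the first nonzero component $\phi_S$ is divisible by an explicit Euler class. Section 3 constructs, for each chamber of $\mathfrak z_{\mathbb R}$, pseudo-Eisenstein series that leave the earlier components untouched. Their transforms on $S$ involve the Euler class and a multiplier that is invertible over the closed chamber.

These series have the right size only when their frequencies lie near the same chamber. A boundary point of a $W$-invariant convex body lies in the same chamber as its normal vector, so the two requirements are compatible. Section 4 turns this into a division theorem, using the bumping idea of Andreotti and Grauert [AG]. Theorems 2 and 3 are proved in Sections 5 and 6.

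### 1.4 Example

Let $G=SL(3)$, $F=\mathbb Q$, and $\Omega=\{|\nu_i|<t\}$ with $t=1-2/p$. Up to $W$ there are three tubes:

$$\{|\Re\lambda_i|<t\},\qquad\{(x+\tfrac12,\,x-\tfrac12,\,-2x):|\Re x|<t/2\},\qquad\{\rho\}.$$

A transform consists of a symmetric function on the first, a multiple of $\Xi(3x+\frac12)$ on the second, and a number. For $p\le4$ these three data are independent. For $p>4$ the first two tubes meet, and the two functions must agree on the overlap. So the spectral projectors of Theorem 1 all preserve $\mathcal H_\Omega$ exactly when $p\le4$.

### 1.5 Remaining questions

Theorem 2 concerns open sets $\Omega$. We do not describe the endpoint spaces, defined by a compact $Q$ and polynomial factors in $a(x)$. We also leave open the function field cases in which (A) fails.

## 2. Local geometry

### 2.1 Residual cosets

**2.1.1** We use two standard facts about graded nilpotent elements [KL, §§2 and 5].

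- The groups $G_\lambda$ and $G_\lambda^\circ$ have finitely many orbits on $\mathfrak g_1$. Each is open and closed in the intersection of $\mathfrak g_1$ with a nilpotent $G$-orbit.
- The centralizer in $G_\lambda$ of a graded triple is a Levi factor of the stabilizer of $e$. The unipotent radical of the stabilizer has positive $h$-weights.

Let $S$ be a residual coset, and let $L$ be the Levi subgroup centralizing $\mathfrak z$. Its roots are those that are constant on $S$, and $\nu_S(\lambda)$ is the orthogonal projection of $\Re\lambda$ to $\mathfrak z_{\mathbb R}$. The group $L\cap G_\lambda$ does not depend on $\lambda\in S$. So the conditions of 1.2.3 hold at every point of $S$.

At a generic point we have $G_\lambda\subset L$ and $\mathfrak g_1\subset\mathfrak l$. There $h=2$ on $\mathfrak g_1$, so $e$ lies in the open orbit. Hence $S$ determines an orbit $\mathcal O_S=G_\lambda e$ at each of its points. We put $d(S)=\dim Ge$. The ring $H^*_{G_\lambda}(\mathcal O_S)$ embeds in $\mathbb C[\mathfrak z]$, and restriction of classes to $\mathcal O_S$ is restriction of polynomials to $\mathfrak z$.

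**Lemma 2.1.** *Assumption (A) holds if $F$ is a number field, if all simple factors of $G$ are classical, or if no Frobenius eigenvalue is $\sqrt q$ times a root of unity.*

*Proof.* For a number field, $\lambda-h/2\in\mathfrak z$. So $e$ is distinguished in $\mathfrak l$, hence even, and the roots of $L$ take integer values on $S$.

For a function field, the roots of $L$ are rational combinations of the roots occurring in $e$. Their values on $S$ therefore lie in $\frac12\mathbb Z$ up to torsion. Since all zeros have real part $\frac12$, this gives the third case.

For a classical group, the $h$-weight space of weight $1$ is a sum of tensor products of multiplicity spaces of Jordan blocks of opposite parity. One of the two spaces is the standard representation, or its dual, of a factor $GL$ or $Sp$ of the centralizer of the triple. These factors are connected, so $\mathfrak z$ contains their Cartan subalgebras, up to the center of $\mathfrak g$. Hence $\mathfrak l$ has no $h$-weight $\pm1$. ∎

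**2.1.2** The roots outside $L$ cut $\mathfrak z_{\mathbb R}$ into chambers. A positive system is *adapted* to $S$ and a chamber $C$ if it contains the roots positive on $C$ and the roots of $L$ with $\alpha(h)<0$. Then $L$ is standard, $\overline C$ is dominant, and $e\in\mathfrak b^-$.

We write $\le$ for the dominance order and $\nu^+$ for the dominant conjugate of $\nu$. Part (a) of the next lemma is the temperedness argument of [KL], also used in [He].

**Lemma 2.2.** *Let $S$ and $S'$ be residual cosets through $\lambda$.*

(a) *If $\mathcal O_S$ meets $\mathfrak b^-$, then $\Re\lambda\le\nu_S(\lambda)^+$.*

(b) *Let the positive system be adapted to $(S,C)$, with $\nu_S(\lambda)\in\overline C$. If $\Re\lambda\le\mu$ and $\mu$ is dominant, then $\nu_S(\lambda)\in\operatorname{conv}(W\mu)$.*

(c) *If $\mathcal O_S\subset\overline{\mathcal O_{S'}}$, then $\nu_{S'}(\lambda)\in\operatorname{conv}(W\nu_S(\lambda))$.*

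*Proof.* (a) Take $e\in\mathcal O_S\cap\mathfrak b^-$ and a graded triple containing it. Then $\Re\lambda=h/2+\nu$, where $\nu$ commutes with the triple and is conjugate to $\nu_S(\lambda)$. For a dominant weight $a$, consider the representation with lowest weight $-a$. Its lowest vector lies in $\ker e$. On $\ker e$ the eigenvalues of $h$ are nonnegative, and those of $\nu$ are at least $-\langle\nu^+,a\rangle$. Hence $\langle\Re\lambda,a\rangle\le\langle\nu^+,a\rangle$.

(b) The projection $\operatorname{pr}$ to $\mathfrak z_{\mathbb R}$ is the average over $W_L$. It preserves the cone spanned by the positive coroots. So $\nu_S(\lambda)\le\operatorname{pr}\mu\le\mu$, and $\nu_S(\lambda)$ is dominant.

(c) Choose a positive system as in (b) for $S'$. The closed set $G_\lambda(\mathfrak g_1\cap\mathfrak b^-)$ contains $\mathcal O_{S'}$, hence $\mathcal O_S$. Apply (a) to $S$ and (b) to $S'$. ∎

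### 2.2 Taylor series of transforms

Let $\mathcal P_\lambda f$ be the germ at $\lambda$ of $\sum_{w\in W_\lambda}(f\kappa)\circ w$. Near $\lambda$,

$$\mathcal Pf=\sum_{w\in W/W_\lambda}(\mathcal P_{w\lambda}f)\circ w.\tag{2}$$

The value $\mathcal P_\lambda f(\lambda)$ depends only on a jet of $f$ of order at most $\dim\mathfrak g$. Let $\mathcal P^0$ and $\mathcal P^0_\lambda$ be the same operators with $\Xi$ replaced by $1$.

**Proposition 2.3.**

(a) *The Taylor series of $\mathcal Pf$ at $\lambda$ lies in $J_\lambda$.*

(b) *The functional $f\mapsto\mathcal P^0_\lambda f(\lambda)$ is nonzero if and only if the open orbit in $\mathfrak g_1$ meets $\mathfrak b^-$. If it is zero, so is $f\mapsto\mathcal P_\lambda f(\lambda)$.*

*Proof.* (a) Put $Y'=\bigoplus_j\mathfrak g_{z_j-1}$ and $V=\mathfrak g_1\oplus Y\oplus Y'$. Let $V^-\subset V$ be the span of the negative root spaces. Write $\operatorname{eu}$ for the product of the weights of a representation. Near $\lambda$, the function $\kappa$ is a unit times

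$$\operatorname{eu}(V/V^-)\big/\operatorname{eu}\big(\mathfrak g_0/(\mathfrak g_0\cap\mathfrak b^-)\big).$$

By equivariant localization, $\mathcal P_\lambda f$ is a pushforward along $G_\lambda\times_{B^-\cap G_\lambda}V^-\to V$.

The invariant cubic form $\mathsf w=\sum_j([e,y_j],y_j')$ vanishes on $V^-$. So the pushforward restricts to zero on $\mathsf w^{-1}(1)$. This set is a bundle of affine spaces over the complement of $\mathcal Z_\lambda$ in $\mathfrak g_1\oplus Y$. Hence $\mathcal P_\lambda f\in J_\lambda$, and (2) gives the claim.

(b) In the same way, $\mathcal P^0_\lambda f$ is the pushforward of a unit multiple of $f$ along

$$G_\lambda\times_{B^-\cap G_\lambda}(\mathfrak g_1\cap\mathfrak b^-)\to\mathfrak g_1 .$$

If this map is not onto, no pushforward has a component of degree zero. If it is onto, a suitable power of an ample weight pushes forward to a positive constant. Finally, $\mathcal P_\lambda f=\mathcal P^0_\lambda\big(f\prod_{\alpha>0}\Xi(-\alpha)\big)$. ∎

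### 2.3 The Euler class

**2.3.1** Decompose $\mathfrak g/\mathfrak l$ into *strings*, that is, irreducible $\mathfrak{sl}_2$-modules stable under $S$. On a string, $\lambda\in S$ takes the values

$$\chi-\ell,\ \chi-\ell+1,\ \dots,\ \chi+\ell .$$

Here $2\ell\in\mathbb Z_{\ge0}$, and $\chi$ is a nonconstant affine function on $S$ whose real part is a root evaluated at $\nu_S(\lambda)$. Strings come in dual pairs $(\pm\chi,\ell)$. Taking one string from each pair, put

$$\delta_S=\prod[1+\ell-\chi]\,[1+\ell+\chi],\qquad\epsilon_S=\prod\ \prod_{j=1-\ell}^{\ell}\Xi(\chi+j).$$

By the functional equation, the choice within each pair does not matter.

**Proposition 2.4.** *Let $\phi\in\mathcal F_\Omega$, and suppose $\phi_{S'}=0$ whenever $d(S')>d(S)$. Then $\phi_S/(\delta_S\epsilon_S)$ is holomorphic on $S(\Omega)$.*

*Proof.* Fix $\lambda\in S(\Omega)$. The part of $\mathcal Z_\lambda$ over $\mathcal O_S$ is a vector bundle. Its normal space at $(e,0)$ is

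$$N_S=\mathfrak g_1/[\mathfrak g_0,e]\ \oplus\ Y/Y^e .$$

The first summand is spanned by the lowest vectors of the strings with $\chi-\ell=1$. The second is spanned by the vectors of value $-z_j$ that are not highest in their strings. A dual pair of strings contributes as many such vectors as the order of vanishing of $\prod_{j=1-\ell}^{\ell}\Xi(\chi+j)$. The algebra $\mathfrak l$ contributes nothing to the first summand, since its lowest vectors have values of real part at most $0$. It contributes nothing to the second by (A).

So the $\mathfrak z$-equivariant Euler class of $N_S$ is nonzero, and it equals $\delta_S\epsilon_S$ up to a unit at $\lambda$. The same holds for every coset through $\lambda$.

Let $U\subset\mathfrak g_1$ be the open union of the orbits whose closure contains $\mathcal O_S$. Any other orbit $\mathcal O_{S'}\subset U$ has $d(S')>d(S)$, and $\lambda\in S'(\Omega)$ by Lemma 2.2(c). So each homogeneous component $\Phi_n$ of the series $\Phi$ in 1.2.5 vanishes on $\mathcal O_{S'}$.

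On $U\times Y$, the class $\Phi_n$ comes from an equivariant Borel–Moore class on $\mathcal Z_\lambda$. Suppose this class lives over a closed invariant subset $U'\subset U$, and let $\mathcal O_{S'}$ be open in $U'$. Over $\mathcal O_{S'}$ the class is given by some $g\in H^*_{G_\lambda}(\mathcal O_{S'})$. The self-intersection formula says

$$\Phi_n|_{\mathcal O_{S'}}=g\cdot\operatorname{eu}(N_{S'}).$$

If $\mathcal O_{S'}\ne\mathcal O_S$, then $g=0$, and we may remove $\mathcal O_{S'}$ from $U'$. Eventually $U'=\mathcal O_S$, and the same formula gives divisibility at $\lambda$. ∎

## 3. Series with a prescribed leading term

Throughout this section we fix $S$, a chamber $C$, and an adapted positive system.

### 3.1 Negative cosets

Call a residual coset $S'$ *negative* if, at a generic point of $S'$, the open orbit in $\mathfrak g_1$ contains an element $e'\in\mathfrak b^-$. The centralizer of a generic point centralizes all of $S'$. So at every point of $S'$ we have $e'\in\mathfrak g_1$, and $\mathfrak z'$ is maximal toral in $\mathfrak g_0\cap\mathfrak g^{e'}$.

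**Lemma 3.1.** *If a negative coset $S'$ with $d(S')\ge d(S)$ meets $S(\overline C)$, then $S'=S$.*

*Proof.* Let $\lambda$ be a common point, and put $\nu=\nu_S(\lambda)$ and $H=G_\lambda^\circ$. Let $P\subset H$ be the parabolic subgroup with Lie algebra $\mathfrak g_0\cap(\mathfrak l+\mathfrak b^-)$. Put $\mathfrak m=\mathfrak g_1\cap(\mathfrak l+\mathfrak b^-)$.

On $\mathfrak m$ we have $\nu\le0$, hence $h\ge2$. Since $\mathfrak l+\mathfrak b^-$ is an $\mathfrak{sl}_2$-module, it follows that $[\operatorname{Lie}P,e]=\mathfrak m$. So $Pe$ is dense in $\mathfrak m$. As $e'\in\mathfrak m$ and $d(S')\ge d(S)$, we get $e'\in Ge$, and then $e'\in He$ by 2.1.1.

Let $H_e$ be the stabilizer of $e$. The $P$-orbits on $\mathfrak m\cap He$ correspond to the $H_e$-orbits on $\{gP:g^{-1}e\in\mathfrak m\}$, compatibly with closures. So the orbit of the base point is dense.

This orbit is also complete. Indeed, the unipotent radical of $H_e$ has $h>0$, hence $\nu<0$, so it lies in $P$. The Levi factor of $H_e$ contains the torus of $\mathfrak z$, so it meets $P$ in a parabolic subgroup. Thus there is only one orbit, and $e'\in Pe$.

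The $\mathfrak l$-component of $e'$ is therefore $H$-conjugate to $e$. It is centralized by both $\mathfrak z$ and $\mathfrak z'$. Each of these has dimension equal to the rank of $H_e$. Hence $\mathfrak z'=\mathfrak z$ and $S'=S$. ∎

### 3.2 The construction

**Proposition 3.2.** *There are finitely many pairs of polynomials $(p,p')$ such that, for every $f\in PW$:*

(a) *$\mathcal P(pf)$ vanishes on each residual coset $S'\notin WS$ with $d(S')\ge d(S)$;*

(b) *on $S$ we have*

$$\mathcal P(pf)=\sum_{w:\,wS=S}(\delta_S\epsilon_S\,m_p\,f)\circ w,\qquad m_p=p'\prod\Xi(1+\ell+\chi),$$

*where the product is over the strings positive on $C$;*

(c) *$\sum|p'|$ is bounded away from zero on $S(\overline C\cap Q)$ for every compact $Q$.*

*Proof.* Consider the negative cosets $S'\neq S$ with $d(S')\ge d(S)$. By Lemma 3.1 they miss $S(\overline C)$. We choose polynomials $p'$ that satisfy (c) and vanish on these cosets to order greater than $\dim\mathfrak g$.

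For a function field, take generators of a power of the ideal of their union. For a number field, each $S'$ is the complexification of a real affine subspace disjoint from the polyhedron $h/2+\overline C$. So there is a real affine function that vanishes on $S'$ and is at least $1$ on the polyhedron. Take a product of powers of these functions.

Put $p_0=\prod[-\alpha]$, over the positive roots that vanish on $S$. No positive root of $L$ takes the value $1$ on $S$. By (A), the roots of $L$ therefore contribute a nonzero constant $c$ to $(p_0\kappa)|_S$. A positive string contributes

$$\frac{[1+\ell-\chi]}{[-\ell-\chi]}\prod_{j=1-\ell}^{\ell+1}\Xi(\chi+j).$$

Let $p_1$ be a polynomial that restricts to $c^{-1}\prod[-\ell-\chi][1+\ell+\chi]$ on $S$, and put $p=p_0p_1p'$. Then $p\kappa$ is holomorphic at generic points of $S$, and it restricts to $\delta_S\epsilon_Sm_p$.

Now evaluate (2) for $pf$ at a generic point of a coset $S'$ with $d(S')\ge d(S)$. If $wS'$ is not negative, the term of $w$ vanishes by Proposition 2.3(b). If $wS'$ is negative and different from $S$, the term vanishes by the choice of $p'$. Only the terms with $wS'=S$ remain. This gives (a) and (b). ∎

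## 4. Division in tubes

### 4.1 Statement

Call a compact convex $W$-invariant set $Q$ *round* if it is strictly convex, has smooth boundary, and contains $0$ in its interior. Every $\Omega$ is exhausted by round sets.

Let $\mu\in\partial Q$ have outer normal $a$. Comparing $\mu$ with its reflection gives $\alpha(\mu)\alpha(a)\ge0$ for every root. If $\alpha(\mu)=0$, then $\alpha(a)=0$, because the normal is unique. Thus

$$\text{if }\mu\in\mathfrak z_{\mathbb R},\text{ then }a\text{ lies in every closed chamber of }\mathfrak z_{\mathbb R}\text{ that contains }\mu.\tag{3}$$

In the rest of this section we fix $S$ and write $Q$ for $Q\cap\mathfrak z_{\mathbb R}$. This does not change $\sigma_Q$ on $\mathfrak z_{\mathbb R}$. Fix $c_0>0$. For a chamber $C$, let $Q^C\supset Q$ be the compact convex set with support function

$$\sigma_{Q^C}(a)=\sigma_Q(a)+c_0\operatorname{dist}(a,C).$$

A function is *tempered over* a compact set $D\subset\mathfrak z_{\mathbb R}$ if it is holomorphic and polynomially bounded on $S(D')$ for some neighborhood $D'$ of $D$. Let $\mathcal R(D)$ be the space of such functions that decay faster than every power of $|\lambda|$.

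**Proposition 4.1.** *Let $Q$ be round, and choose $T>1$ so that $TQ$ contains every $Q^C$. Let $m_j$ be finitely many functions tempered over $TQ$, each assigned a chamber $C_j$. Suppose that, over a neighborhood of $TQ$,*

$$\sum_{j:\ \nu_S(\lambda)\in\overline{C_j}}|m_j(\lambda)|\ge c\,(1+|\lambda|)^{-N}.$$

*Then for every $t>1$, as functions on $S(Q)$,*

$$\mathcal R(tQ)\subset\sum_jm_j\,\mathcal R(Q^{C_j}).\tag{4}$$

### 4.2 Proof

**4.2.1** By Hörmander's theorem (Appendix A.2), $1=\sum m_jb_j$ with the $b_j$ tempered over $TQ$. So (4) holds for $t\ge T$. If (4) holds for one value of $t$, it holds for all larger ones.

Suppose the infimum $t_0$ of these values is greater than $1$, and put $D=t_0Q$. We obtain a contradiction by finding $\eta>0$ such that

$$\mathcal R((t_0-\eta)Q)\subset\sum_jm_j\mathcal R(Q^{C_j})+\mathcal R((t_0+\eta)Q).\tag{5}$$

**4.2.2** Fix $\mu\in\partial D$. In this paragraph $j$ runs only over the indices with $\mu\in\overline{C_j}$. A small ball around $\mu$ meets no other closed chamber. By A.2 again, $1=\sum m_jb_j$ with the $b_j$ tempered over this ball.

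Divide $b_j$ by a polynomial with no zeros over the ball, so that it becomes integrable in the imaginary directions. Cut off its inverse Laplace transform at radius $R$, and multiply by the polynomial again. This gives an entire function $b_j^R$. There are constants $c_1,c_2>0$ and a smaller open ball $B\ni\mu$ such that

$$|b_j^R|\ll e^{c_1R}(1+|\lambda|)^N\ \text{ near }TQ,\qquad\Big|1-\sum m_jb_j^R\Big|\ll e^{-c_2R}(1+|\lambda|)^N\ \text{ over }B.\tag{6}$$

Let $a_\mu$ be the outer normal at $\mu$. By (3), $\sigma_{Q^{C_j}}(a_\mu)=\sigma_Q(a_\mu)<\sigma_D(a_\mu)$. By strict convexity, $\sigma_{D\setminus B}(a_\mu)<\sigma_D(a_\mu)$. So there are $\tau>0$ and an open cone around $a_\mu$ on which

$$\max\big(\sigma_{Q^{C_j}}(a),\ \sigma_{D\setminus B}(a)\big)\le\sigma_D(a)-2c_1\tau|a|.\tag{7}$$

As $\mu$ varies, finitely many of these cones cover all directions.

**4.2.3** Let $g\in\mathcal R((t_0-\eta)Q)$. Its inverse Laplace transform and all derivatives of that transform are $O(e^{-(t_0-\eta)\sigma_Q})$. A partition of unity indexed by a lattice gives $g=\sum_ag_a$. For bounded $\nu=\nu_S(\lambda)$ and every $N$,

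$$|g_a(\lambda)|\ll(1+|\lambda|)^{-N}\exp\big(\langle\nu,a\rangle-\sigma_D(a)+\eta\,\sigma_Q(a)\big).$$

Assign each $a$ to one of the finitely many cones. Using the data of that cone, write

$$g_a=\sum_jm_j\,g_ab_j^{\tau|a|}+g_a\Big(1-\sum_jm_jb_j^{\tau|a|}\Big).$$

Leave aside the factor $e^{\eta\sigma_Q(a)}$ for a moment. Then (6) and (7) give the following bounds, each with rapid decay in $\lambda$.

- The function $g_ab_j^{\tau|a|}$ is $O(e^{-c_1\tau|a|})$ over $Q^{C_j}$.
- The last term is $O(e^{-c_1\tau|a|})$ over $D\setminus B$.
- The last term is $O(e^{-c_2\tau|a|})$ over $D\cap B$.

The constants $c_1,c_2,\tau$ do not depend on $\eta$. So for small $\eta$, exponential decay in $a$ persists over neighborhoods of $Q^{C_j}$ and of $(t_0+\eta)Q$, respectively. Summing over $a$ proves (5). ∎

## 5. The spectral transform

### 5.1 The size of pseudo-Eisenstein series

**Lemma 5.1.** *There is $c_0>0$ with the following property. Let $f=e^{\langle\lambda,a\rangle}f_0$, with $f_0$ in a bounded subset of $PW$, and let $Q$ be compact and $W$-invariant. Then*

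$$\|\theta_f\|_{Q,n}\ll\exp\big(\sigma_Q(a)+c_0\operatorname{dist}(a,\mathfrak a^+)\big),$$

*where $\mathfrak a^+$ is the dominant chamber.*

*Proof.* Langlands' inner product formula reads

$$\|\theta_f\|_2^2=\int_{\Re\lambda=2\rho}f(-\lambda)\sum_w\frac{\kappa(w\lambda)}{\kappa(\lambda)}\,\overline{f(w\bar\lambda)}\,d\lambda .$$

The ratios grow at most polynomially on the contour. So the integral is $O(\max_we^{2\langle w\rho-\rho,a\rangle})$, and the exponent is nonpositive for $a\in\mathfrak a^+$. By inequality (11) of the Appendix, $\sigma_Q(a(x))\le\sigma_Q(a)+O(1)$ on the support of $\theta_f$. Finally, $\Delta$ multiplies $f_0$ by a polynomial. ∎

### 5.2 The size of Eisenstein series

**Proposition 5.2.** *Let $Q$ be compact, convex and $W$-invariant, and let $\eta>0$. There is $N$ such that*

$$|\hat v(\lambda)|\ll\gamma(\lambda)(1+|\lambda|)^N\big\|e^{\sigma_Q(a(x))+\eta|a(x)|}v\big\|_2,\qquad\lambda\in S(Q).\tag{8}$$

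*The transform maps $\mathcal S_\Omega$ continuously to $\mathcal F_\Omega$. On the sets $S(0)$, the function $\hat v$ is the image of $\Pi v$ under the isometry of Theorem 1.*

*Proof.* First let $v$ be a finite sum of pseudo-Eisenstein series with arbitrary cuspidal data. Then $\Pi v=\theta_f$ for some $f$, and $\hat v=\mathcal Pf$. So $\hat v/\gamma$ is polynomially bounded in tubes.

For dominant $\mu$, the series $E(\lambda)$ converges on $\Re\lambda=\mu+2\rho$, and $\mu\in\operatorname{conv}W(\mu+2\rho)$. We apply the three lines theorem to the $W$-invariant function $\hat v$, using the holomorphic substitutes for $\gamma$ and $1+|\lambda|$ from A.1. This gives

$$|\hat v(\lambda)|\ll\gamma(\lambda)(1+|\lambda|)^N\int_X|v|\,E(\mu+2\rho),\qquad\Re\lambda\in W\mu,\tag{9}$$

locally uniformly in $\mu$.

By the density in A.3(c), the bound (9) holds for every $v\in C_c^\infty(X)$. The same limit shows that the Taylor series of $\hat v$ lie in the ideals $J_\lambda$, by Proposition 2.3(a). It also shows that $\hat v$ represents $\Pi v$ on the sets $S(0)$.

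Now let $v$ be supported where $a(x)=a+O(1)$. By (11), we have $E(\mu+2\rho,x)\ll e^{\langle\mu,a\rangle}E(2\rho,x)$ there. Hence

$$|\hat v(\lambda)|\ll\gamma(\lambda)(1+|\lambda|)^N\,e^{\sigma_{W\nu}(a)+R|a|}\,\|v\|_2,\qquad\lambda\in S,\ \nu=\nu_S(\lambda).\tag{10}$$

This is locally uniform in $\nu$, and $R$ does not depend on $\nu$.

Multiply $\hat v|_S$ by the numerator of $r_S$. Divide it by the holomorphic substitute for $\gamma(1+|\lambda|)^{N'}$, with $N'$ large. Let $M(\nu)$ be the $L^2$ norm of the result on $S(\nu)$. Formula (1) gives $M(0)\ll\|v\|_2$. Since $\log M$ is convex, (10) gives, for $0<\varepsilon<1$,

$$M(\nu)\le M(0)^{1-\varepsilon}M(\nu/\varepsilon)^\varepsilon\ll e^{\sigma_{W\nu}(a)+\varepsilon R|a|}\,\|v\|_2 .$$

Cauchy's estimate on small balls turns this into a pointwise bound, and A.1 removes the numerator of $r_S$. The bound extends to square integrable $v$ with such a support. Summing over a lattice of values of $a$ proves (8).

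The eigenvalue of $\Delta$ on $E^*(\lambda)$ grows like $|\lambda|^2$ in tubes. So (8), applied to $\Delta^nv$, gives the first property in 1.2.5. All the claims extend to $\mathcal S_\Omega$, in which $C_c^\infty(X)$ is dense. ∎

### 5.3 Proof of Theorem 2

**5.3.1** By Proposition 5.2 and Theorem 1, the transform $\mathcal H_\Omega\to\mathcal F_\Omega$ is continuous and injective. Surjectivity rests on the following step.

**Lemma 5.3.** *Let $\phi\in\mathcal F_\Omega$ vanish on all $S'$ with $d(S')>d(S)$, and let $Q\subset\Omega$ be round. There is a series $u=\sum\theta_{f}$, convergent in every seminorm $\|\cdot\|_{Q,n}$, such that over the interior of $Q$:*

- *$\hat u=\phi$ on $S$;*
- *$\hat u=0$ on every $S'\notin WS$ with $d(S')\ge d(S)$.*

*Proof.* Let $\tilde\gamma$ be the even function of A.1, for a sufficiently wide strip. Put $\Gamma=\prod\tilde\gamma(\chi)$, over one string from each dual pair. By Proposition 2.4, the function

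$$g=\phi_S/(\delta_S\epsilon_S\Gamma)$$

is holomorphic on $S(\Omega)$.

A dual pair of strings contributes $2\ell+1$ exponential factors to $\gamma$. Of these, $2\ell$ are matched by $\epsilon_S$ and one by $\Gamma$. By the division estimate in A.1, $g\in\mathcal R(tQ)$ for some $t>1$.

Let $m_j$ run over the functions $m_p/\Gamma$ of Proposition 3.2, for all chambers. Over a closed chamber, the arguments $1+\ell+\chi$ of its positive strings have real part at least $1$. So the hypothesis of Proposition 4.1 follows from Proposition 3.2(c) and A.1. Taking $c_0$ from Lemma 5.1, we get

$$g=\sum_jm_jg_j,\qquad g_j\in\mathcal R(Q^{C_j}).$$

Fix $j$, and conjugate by $W$ so that the positive system adapted to $C_j$ is the standard one. Decompose $g_j=\sum_ag_{j,a}$ as in 4.2.3, and extend each term to a function $f_a\in PW$. For a number field, multiply by a fixed Paley–Wiener function on $\mathfrak z^\perp$ that equals $1$ at $h/2$. For a function field, extend each character of the subtorus to a character of $A$ at bounded distance from $\mathfrak z_{\mathbb R}$.

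The function $\check f_a$ is supported within a bounded distance of $a$. For some $\eta>0$, it and its derivatives are

$$O\big(\exp(-\sigma_Q(a)-c_0\operatorname{dist}(a,C_j)-\eta|a|)\big).$$

Since $C_j\subset\mathfrak a^+$, Lemma 5.1 shows that $\sum_a\theta_{pf_a}$ converges in every $\|\cdot\|_{Q,n}$.

Sum over $j$, and compute the transform term by term using (8) and Proposition 3.2. It vanishes on the cosets $S'$ in question. On $S$ it equals

$$\sum_{wS=S}(\delta_S\epsilon_S\Gamma g)\circ w=\#\{w:wS=S\}\cdot\phi_S .$$

Dividing by this integer gives $u$. ∎

**5.3.2** Let $\phi\in\mathcal F_\Omega$, and let $Q\subset\Omega$ be round. Apply Lemma 5.3 to the $W$-classes of cosets in order of decreasing $d(S)$. At each step subtract $\hat u$, and replace $\Omega$ by the interior of a round set that still contains $Q$ in its interior.

After finitely many steps we obtain $u_Q\in\mathcal H$ with $\hat u_Q=\phi$ over $Q$. It is a limit of pseudo-Eisenstein series in every seminorm $\|\cdot\|_{Q,n}$. By injectivity, $u_Q$ does not depend on $Q$. So it lies in $\mathcal H_\Omega$ and has transform $\phi$.

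This proves surjectivity and density. The inverse is continuous by the open mapping theorem. For $v\in\mathcal S_\Omega$, the inverse transform of $\hat v$ is $\Pi v$, which proves the last claim. ∎

### 5.4 Proof of Corollary 1.1

We use A.3(a). If $u\in L^r$ with $r>2$, Hölder's inequality gives $e^{t\langle\rho,a\rangle}u\in L^2$ for $t<1-2/r$. Conversely, if all $\|u\|_{Q_t,n}$ are finite, then $\Delta^nu\ll e^{(1-t)\langle\rho,a\rangle}$. So $\Delta^nu\in L^r$ whenever $t>1-2/r$. This proves (a).

In (b), the same bound shows that $v$ is a continuous functional on $\mathcal H_\Omega$, where $\Omega$ is the interior of $Q_t$. By Theorem 2 it is bounded by a weighted supremum norm of the transform. The Hahn–Banach theorem gives the measures. ∎

## 6. The spectrum in $L^p$

### 6.1 The projection $\Pi$

Write $\mathcal S$ for $\mathcal S_\Omega$ with $\Omega=\mathfrak a_{\mathbb R}$. By Theorem 2, $\Pi\mathcal S\subset\mathcal S\cap\mathcal H^p$.

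**Lemma 6.1.** *For every Hecke operator $k$, we have $\|k\Pi v\|_\infty\ll\|v\|_\infty$ for all $v\in L^2\cap L^\infty$.*

*Proof.* By approximation we may take $v\in\mathcal S$. Multiplication by a bounded function of the central component of $a(x)$ preserves $\mathcal H$, so it commutes with $\Pi$. To bound $u=k\Pi v$ at $x$, we may therefore cut $v$ off to a set where this component is within a bounded distance of its value at $x$. This set has bounded volume, so we may assume $\|v\|_2\ll\|v\|_\infty$. This settles the case of a torus.

In general we use induction on the semisimple rank. By A.3(d), there is a maximal parabolic subgroup, with Levi factor $M$, along which the constant term $u_M$ satisfies

$$|u(x)-u_M(x)|\ll\|v\|_2 .$$

The constant term is adjoint to the pseudo-Eisenstein map from $M$, which respects cuspidal data. Hence $u_M=k_M\Pi_Mv_M$ on each set where the central height of $M$ is bounded. Here $k_M$ is the constant term of $k$.

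The group $M$ satisfies (A), since its residual cosets are among those of $G$. As $\|v_M\|_\infty\le\|v\|_\infty$, the induction hypothesis bounds $u_M(x)$. ∎

By duality and interpolation, $k\Pi$ is bounded for every $L^p$ norm. Its spectral radius $r_p(k)$ equals that of $k$ on $\mathcal H^p$, and it may replace the norm in the definition of $\operatorname{Spec}_p$.

Duality gives $\operatorname{Spec}_{p'}=-\operatorname{Spec}_p$. The right side of Theorem 3 is stable under $\lambda\mapsto-\lambda$. So we may assume $p\ge2$ and $t=1-2/p$.

### 6.2 The lower bound

Let $\lambda\in S(Q_t)$, and suppose $\hat u(\lambda)\ne0$ for some $u=\theta_f$. Such points are dense in $S(Q_t)$, because by Theorem 1 some $\mathcal Pf$ is nonzero on $S$.

The function $k^nu$ is supported where $|a(x)|\le cn$. By (8), Hölder's inequality and A.3(a),

$$|\hat k(\lambda)|^n|\hat u(\lambda)|\ll e^{c\eta n}\big\|e^{t\langle\rho,a\rangle}k^nu\big\|_2\ll e^{c\eta n}\,n^{\dim A}\,\|k^nu\|_p .$$

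Since $\eta>0$ is arbitrary, $|\hat k(\lambda)|\le r_p(k)$. The set $\operatorname{Spec}_p$ is closed, so it contains $S(Q_t)$.

### 6.3 The upper bound

**6.3.1** The Riesz–Thorin theorem, applied to the powers of $k\Pi$, gives $r_p\le r_2^{1-t}r_\infty^t$. By Theorem 1, $r_2(k)$ is the supremum of $|\hat k|$ on the sets $S(0)$.

A character of the Banach algebra generated by the Hecke operators on $\mathcal H^\infty$ is bounded by $\|k\|_{L^1}$ and depends only on $\hat k$. So it is evaluation at a parameter whose local spherical functions are bounded. By [HJ, Ma], such a parameter has real part in $Q_1$. Hence

$$r_\infty(k)\le\sup_{\Re\lambda\in Q_1}|\hat k(\lambda)| .$$

**6.3.2** Let $\lambda\in\operatorname{Spec}_p$, and let $S$ be a coset of the open orbit in $\mathfrak g_1(\lambda)$. After conjugation by $W$, the positive system is adapted to $S$ and $\nu_S(\lambda)$ is dominant.

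By Proposition 2.3(b), there is $f\in PW$ with $\mathcal P^0_\lambda f(\lambda)\ne0$. We may take $f$ to vanish to high order on the rest of $W\lambda$. Fix a dominant weight $a$ and a Hecke operator $k$ with $\hat k(\lambda)\neq0$. By A.3(e), there are Hecke operators $k_n$ with

$$\hat k_n=\hat k\cdot\mathcal P^0\big(e^{n\langle\cdot,a\rangle}f\big).$$

The value $\hat k_n(\lambda)$ is $e^{n\langle\lambda,a\rangle}$ times a nonzero polynomial in $n$.

For any $\lambda'$, the sequence $\hat k_n(\lambda')$ satisfies a linear recurrence of order at most $|W|$. By (2), its characteristic roots are among the $e^{\langle w\lambda',a\rangle}$ for which the functional of Proposition 2.3(b) at $w\lambda'$ is nonzero. At such a point every orbit in $\mathfrak g_1$ meets $\mathfrak b^-$.

If $\lambda'\in S'(0)$, these roots have modulus at most $1$, by Lemma 2.2(a). If $\Re\lambda'\in Q_1$, they have modulus at most $e^{\langle\rho,a\rangle}$. Factoring the recurrence into recurrences of first order gives bounds uniform in $\lambda'$:

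$$r_2(k_n)\ll n^{|W|},\qquad r_\infty(k_n)\ll n^{|W|}e^{n\langle\rho,a\rangle}.$$

Since $|\hat k_n(\lambda)|\le r_p(k_n)$, we get $\langle\Re\lambda,a\rangle\le t\langle\rho,a\rangle$. This holds for all dominant $a$, so $\Re\lambda\le t\rho$. Lemma 2.2(b) gives $\lambda\in S(Q_t)$. Theorem 3 is proved. ∎

## Appendix

### A.1 The zeta function

Let $F$ be a number field, and put $b=\frac\pi4[F:\mathbb Q]$. In every vertical strip, $|\Xi(s)|e^{b|\Im s|}$ is polynomially bounded. So is its inverse on the part of the strip with $\Re s\ge1$, by the classical lower bound for $\zeta_F$ up to the line $\Re s=1$.

For large $M$, the function $\tilde\gamma(s)=\exp(-b\sqrt{M^2-s^2})$ is even and holomorphic in a given strip, and $|\tilde\gamma|\asymp e^{-b|\Im s|}$ there. Thus $\prod_{\alpha>0}\tilde\gamma(\alpha(\lambda))$ and $\sqrt{M^2-\langle\lambda,\lambda\rangle}$ are holomorphic substitutes for $\gamma$ and $1+|\lambda|$ in a given tube. For a function field we put $\tilde\gamma=1$.

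Fix $\eta>0$ and a strip. Apply Cartan's minimum modulus theorem [Le, Ch. I, Theorem 11] to a disc centered at $2+i\Im s$. It shows that each $s$ in the strip is the center of a circle of radius at most $\eta$ on which

$$|\Xi|\gg(1+|s|)^{-N}e^{-b|\Im s|},$$

with $N$ independent of $s$.

Now suppose $g/\Xi(\chi)$ is holomorphic on a tube. By the maximum principle, on any smaller tube it is bounded by a constant times $(1+|\lambda|)^Ne^{b|\Im\chi|}$ times a local supremum of $|g|$. Division by a fixed nonzero polynomial costs only a constant, by the Ehrenpreis–Malgrange lemma.

### A.2 Hörmander's theorem

Let $m_j$ be finitely many holomorphic, polynomially bounded functions on the tube over a bounded open convex set $U$. Suppose $\sum|m_j|\gg(1+|\lambda|)^{-N}$. Then $1=\sum m_jb_j$, with the $b_j$ holomorphic and polynomially bounded over compact subsets of $U$.

This is [Hö, Theorem 1] for the weight $\log(1+|\lambda|^2)+\log^+\big(1/\operatorname{dist}(\Re\lambda,\partial U)\big)$. For a function field the tube is a Stein domain in a torus, and Cartan's Theorem B suffices.

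### A.3 Automorphic functions

We use the following standard facts; see [MW, Chapters I and II].

(a) The height $a(x)$ stays within a bounded distance of $\mathfrak a^+$. The set where $a(x)=a+O(1)$ has volume $O(e^{-2\langle\rho,a\rangle})$. A derivative of $u$ at $x$ is bounded by $e^{\langle\rho,a(x)\rangle}$ times the $L^2$ norms of finitely many $\Delta^nu$ on such a set. The space $C_c^\infty(X)$ is dense in $\mathcal S_\Omega$.

(b) For $\mu$ dominant and $g'\in{}^LG(F)g$, the Bruhat decomposition gives

$$\langle\mu,a(g')\rangle\le\max_w\langle w\mu,a(g)\rangle+O(|\mu|).\tag{11}$$

(c) The pseudo-Eisenstein series of all cuspidal data span a dense subspace of $\mathcal S$. Indeed, a functional that kills them becomes, after smoothing, a function of moderate growth with no cuspidal components. Such a function is zero [MW, I.3.4].

(d) Let $u=kv$ with $v\in L^2$, and let $x\in X$. Take the maximal parabolic subgroup attached to the simple root that is largest on $a(x)$. Along it, $|u(x)-u_M(x)|\ll\|v\|_2$. This follows from (a) and the approximation by constant terms [MW, I.2.7 and I.2.10].

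(e) The functions $\hat k$ form an ideal of $PW^W$ with no common zero. For a number field this follows from the spherical Paley–Wiener theorem at an archimedean place. For a function field the ideal is all of $\mathbb C[A]^W$. To see this, note that for a representation $V$ the sequence $\operatorname{tr}(x^d|V)$ satisfies a reversible linear recurrence, and there are places of every large degree $d$. So the inclusion of the Hecke algebra in $\mathbb C[A]^W$ is a finite epimorphism of rings, and is therefore onto.
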